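\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{con}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm H}
\newcommand{\mot}{\mathfrak h}

\begin{document}

\title[Degenerate duals and the projective bundle formula]{Manifolds with degenerate dual variety and the projective bundle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

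\begin{abstract}
Every projective manifold of dimension $n$ and dual defect $k>0$ is shown to have the Chow groups and the integral cohomology of a $\PP^{(n+k)/2}$-bundle. The role of the base is played by the complement of a hyperplane section, which satisfies Poincar\'e duality in real dimension $n-k$. Dual defect is characterized by the indivisibility of a cone of lines, and the dimension and degree of the dual variety are read off from the integral Lefschetz operator.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers two questions about manifolds with degenerate dual variety. One concerns their algebraic cycles and the other the lines they contain.

Let $X\subsetneq\PP^N$ be a connected nondegenerate complex projective manifold of dimension $n$, with hyperplane class $H$. The dual variety $X^*\subset\PP^{N*}$ consists of the hyperplanes tangent to $X$, and the \emph{dual defect} is $k=N-1-\dim X^*$. When $k>0$, Landman's parity theorem says that
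\[
p=\frac{n-k}{2}\qquad\text{and}\qquad r=\frac{n+k}{2}
\]
are integers. Here $p\geq1$, since $X$ is not linear.

Di Rocco \cite{DR} proved that a \emph{toric} manifold with $k>0$ is a $\PP^r$-bundle over a toric manifold of dimension $p$, and used this to describe the defect polytopes. Without the torus there need be no bundle. The Grassmannians $G(2,2m+1)$ and the spinor tenfold have positive defect and Picard number one. The general reduction theorem of \cite{BFS} stops at such manifolds.

\begin{problem}\label{q1}
What remains of the bundle, and of its base, for an arbitrary manifold with positive dual defect?
\end{problem}

In \S\ref{bundle} we show that the formulas of a projective bundle survive, with integer coefficients and modulo rational equivalence. We write $\mot(-)$ for the integral Chow motive, so that $\mot(\PP^1)=\ZZ\oplus\ZZ(-1)$.

\begin{theorem}\label{main}
Suppose that $k>0$. Let $Y$ be any smooth hyperplane section of $X$, and let $U=X\setminus Y$.
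\begin{enumerate}
\item The Chow ring and the integral cohomology ring of $U$ are the quotients of those of $X$ by $H$. For every $j$,
\[
\CH^j(X)\cong\bigoplus_{i=0}^{r}\CH^{j-i}(U),\qquad
\HH^j(X,\ZZ)\cong\bigoplus_{i=0}^{r}\HH^{j-2i}(U,\ZZ).
\]
\item Cap product with a suitable class in $\HH_{2p}(U,\ZZ)$ is an isomorphism
$\HH^j(U,\ZZ)\to\HH_{2p-j}(U,\ZZ)$ for every $j$.
\item There is a Chow motive $M$, with the Chow groups and the cohomology of $U$, such that $M^\vee\cong M(p)$ and
\[
\mot(X)\cong M\oplus\mot(Y)(-1)\cong\mot(Y)\oplus M(-r).
\]
Up to isomorphism, neither $M$ nor $\mot(Y)$ depends on $Y$.
\item The Lefschetz map $H^j\colon\HH^{n-j}(X,\ZZ)\to\HH^{n+j}(X,\ZZ)$ is bijective for $0\le j\le k+1$. For $j=k+2$ its cokernel is cyclic of order $\deg X^*$.
\end{enumerate}
\end{theorem}

Ein \cite{E} proved that a manifold with $k>0$ is covered by a family of lines whose members through a general point fill a cone of dimension $r>n/2$. This property does not imply $k>0$, as quadrics show.

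\begin{problem}\label{q2}
Which families of lines force the dual variety to be degenerate?
\end{problem}

The answer is given in \S\ref{converse}.

\begin{theorem}\label{criterion}
The manifold $X$ has positive dual defect if and only if it is covered by an irreducible family of lines with the following property. The cone $Z$ swept out by the members through a general point has dimension greater than $n/2$, and its class is not divisible by $H$ in $\HH^*(X,\QQ)$. In that case $k=2\dim Z-n$.
\end{theorem}

Both theorems come from one cycle. Using the singular hyperplane sections, we construct $\kappa\in\CH^r(X)$ which vanishes on $Y$ and has intersection number one with $Z$. This class splits the diagonal of $X$.

The closest earlier work is topological. Lanteri and Struppa \cite{LS} found relations among the Betti numbers near the middle degree. Biran and Jerby \cite{BJ} proved that $U$ is subcritical. For $b_2(X)=1$ they also proved, using the Seidel representation, that $H$ is invertible in the quantum cohomology of $Y$ modulo torsion; they give a less precise statement for $b_2(X)>1$. They deduced a periodicity of Betti numbers, which for $b_2(X)=1$ is the numerical content of the cohomological statements in (1) and (2). Fedorov \cite{Fe} has used their theorem in his work on the duality defect conjecture. Our proof is independent of these results and needs no assumption on $b_2$. The statements about cycles, motives and torsion, the duality for the cup product, the formula for $\deg X^*$ and Theorem \ref{criterion} appear to be new. Splitting the diagonal in order to control cycles is an idea of Bloch and Srinivas \cite{BlS}.

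These results do not classify the defective manifolds of Picard number one. We return to that question in \S\ref{open}.

\section{Manifolds with degenerate dual variety}\label{dual}

We use \cite{Fu} for intersection theory. Projective bundles parametrize lines, and pull-backs of $H$ are again denoted by $H$. For $h\in\PP^{N*}$ we put $Y_h=X\cap h$. In this section $k>0$, and $d=\deg X^*$.

\subsection{The cone of lines}\label{cone}

We need the following known facts.

\begin{lemma}[{\cite[Theorems 2.1--2.4]{E}}]\label{ein}
For general $h\in X^*$, the singular locus of $Y_h$ is a linear space $L=L_h$ of dimension $k$. Its normal bundle $\cN$ in $X$ has rank $2p$. The quadratic part $S^2\cN\to\OO_L(1)$ of the equation of $Y_h$ is nondegenerate at every point of $L$. On every line of $L$, the bundle $\cN$ splits as $\OO^{p}\oplus\OO(1)^{p}$.
\end{lemma}

A line in such an $L$ therefore has normal bundle $\OO^p\oplus\OO(1)^{r-1}$ in $X$. These lines form an irreducible set of smooth points of the Hilbert scheme of lines. They lie on a unique component $F$, whose lines cover $X$.

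There is a dense open set $X^\circ\subset X$ such that every line meeting $X^\circ$ is free. For $x\in X^\circ$, the lines of $F$ through $x$ then form a smooth subvariety of $\PP(T_xX)$ of pure dimension $r-1$. Let $Z_x\subset X$ be the cone which they sweep out, and let
\[
z=[Z_x]\in\HH^{2p}(X,\ZZ).
\]
The cone $Z_x$ has pure dimension $r$, is smooth away from $x$, and lies in the embedded tangent space of $X$ at $x$. Hence, for $h$ as in Lemma \ref{ein} and $x\in L_h\cap X^\circ$,
\begin{equation}\label{incl}
L_h\subset Z_x\subset Y_h .
\end{equation}

\subsection{An intersection number}

Let $\cH\subset X\times\PP^{N*}$ be the universal hyperplane section, and let $\eta$ be the hyperplane class of $\PP^{N*}$. For a linear subspace $\PP^{k+1}\subset\PP^{N*}$ put
\[
\cY=\cH\cap(X\times\PP^{k+1}).
\]
This variety has dimension $n+k=2r$. It is smooth if the subspace is general.

\begin{lemma}\label{self}
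Suppose that $\cY$ is smooth and that $h\in\PP^{k+1}\cap X^*$ is as in Lemma \ref{ein}. Let $Z\subset Y_h$ be reduced of pure dimension $r$. Assume that $Z$ contains $L=L_h$ and is smooth at a general point of $L$. Then $Z$ has self-intersection $(-1)^r$ in $\cY$.
\end{lemma}

\begin{proof}
We compute in rational cohomology.

\emph{The blow-up.} Near $Y_h$, the manifold $\cY$ is defined in $X\times\mathbb A^{k+1}$ by an equation $h+t_0s_0+\dots+t_ks_k=0$, where the $s_i$ are linear forms. The differential of $h|_X$ vanishes along $L$. Since $\cY$ is smooth, the $s_i$ have no common zero on $L$, so they form a basis of $\HH^0(\OO_L(1))$. The normal bundle of $L$ in $\cY$ is thus $\cN\oplus\Omega_L(1)$.

Let $b\colon\widetilde\cY\to\cY$ be the blow-up of $L$, let $D$ be its exceptional divisor, and put $\xi=-[D]$. By Lemma \ref{ein}, the strict transform $\widetilde Y$ of $Y_h$ is smooth. It meets $D$ transversally along a smooth quadric bundle $E\to L$, and
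\[
E\subset\PP(\cN)\subset\PP(\cN\oplus\Omega_L(1))=D .
\]
Set $\nu=\sum_{i=0}^{k-1}(-H)^i\xi^{k-1-i}$, so that $(H+\xi)\nu=\xi^k-(-H)^k$. Then
\begin{equation}\label{classes}
[E]=H+2\xi\ \text{ on }\PP(\cN),\qquad [\PP(\cN)]=\xi\nu+(-H)^k\ \text{ on }D .
\end{equation}

To find the normal bundle of $\widetilde Y$, work in the blow-up of $X\times\mathbb A^{k+1}$ along $L\times\{0\}$. There $\widetilde\cY$ is a divisor of class $H+\xi$. The strict transform of $X\times\{0\}$ has normal bundle $\OO(\xi)^{k+1}$, and it contains $\widetilde Y$ as a divisor of class $H+2\xi$. Therefore
\[
c(N_{\widetilde Y/\widetilde\cY})=\frac{(1+\xi)^{k+1}(1+H+2\xi)}{1+H+\xi}
=(1+\xi)^{k+1}+\xi\,\frac{(1+\xi)^{k+1}}{1+H+\xi}.
\]
The part of degree $k$ of the last fraction is
\[
\frac{\xi^{k+1}-(-H)^{k+1}}{\xi+H}=\xi\nu+(-H)^k .
\]
Hence
\begin{equation}\label{top}
c_{k+1}(N_{\widetilde Y/\widetilde\cY})=\xi\bigl((H+2\xi)\nu+2(-H)^k\bigr).
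\end{equation}

\emph{A normalization.} Let $\zeta\in\HH^{2p-2}(\widetilde Y)$ be the class of the strict transform of $Z$. The push-forward of $\zeta|_E$ to $\PP(\cN)$ is a form of degree $p$ in $H$ and $\xi$. Write it as
\[
(H+2\xi)\,g(H,\xi)+cH^p,\qquad c\in\QQ .
\]
Put $\alpha=\zeta-g(H,\xi)$ and $\omega=\alpha|_E$. The push-forward of $\omega$ to $\PP(\cN)$ is $w=cH^p$.

Let $\gamma$ be the push-forward of $\alpha$ to $\widetilde\cY$. Since $r>k$, the map $b_*$ kills every class of dimension $r$ supported on $D$. So $b_*\gamma$ differs from $[Z]$ by a multiple of $H^{p-1}[Y_h]=H^{p-1}\eta^{k+1}$. This last class restricts to zero on $Y_h$. It follows that
\[
Z^2=(b_*\gamma)^2 .
\]

Let $Q\subset\PP^{2p-1}$ be a general fibre of $E\to L$. Because $Z$ is smooth at the corresponding point of $L$, the class $\zeta|_Q$ is the class $\ell_1$ of a linear subspace $\PP^{p-1}\subset Q$. Let $\ell_2$ be the class of the other ruling, so that $\ell_1+\ell_2=\xi^{p-1}$. The class $\omega|_Q$ differs from $\ell_1$ by a multiple of $\xi^{p-1}$, and its push-forward to $\PP^{2p-1}$ is zero. Thus
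\begin{equation}\label{quadric}
\omega|_Q=\frac{\ell_1-\ell_2}{2},\qquad\int_Q\omega^2=\frac{(-1)^{p-1}}{2}.
\end{equation}
This includes the case $p=1$, where $Q$ consists of two points.

\emph{The computation.} We have $w|_E=(H+2\xi)\omega$. The self-intersection formula and \eqref{top} give
\[
\gamma^2=-\int_E\omega^2\bigl((H+2\xi)\nu+2(-H)^k\bigr)
=-\int_{\PP(\cN)}w^2\nu+2(-1)^{k+1}\int_Q\omega^2 .
\]
Since $H^{p+k}$ vanishes on $D$, formula \eqref{classes} gives $\gamma|_D=cH^p\xi\nu$. The class $\gamma'=\gamma-cH^p\xi\nu$ therefore restricts to zero on $D$, and $b_*\gamma'=b_*\gamma$. As $b^*b_*\gamma-\gamma$ is supported on $D$, we obtain
\[
(b_*\gamma)^2=\gamma'\cdot b^*b_*\gamma=\gamma'\cdot\gamma
=\gamma^2+\int_DcH^p\nu\cdot\gamma|_D=\gamma^2+\int_{\PP(\cN)}w^2\nu .
\]
The two integrals over $\PP(\cN)$ cancel, and \eqref{quadric} yields $Z^2=(-1)^{k+p}$.
\end{proof}

\subsection{The class $\kappa$}

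\begin{proposition}\label{kappa}
There are classes $\kappa\in\CH^r(X)$ and $a\in\CH^{p-1}(X)$ such that:
\begin{enumerate}
\item $\kappa|_Y=0$ in $\CH^r(Y)$ for every smooth hyperplane section $Y$;
\item $\deg(\kappa\cdot z)=1$;
\item $\kappa=(-1)^pH^k(dz-Ha)$ in $\HH^{2r}(X,\ZZ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a general linear subspace of codimension $k$ in $\PP^N$. For $h$ in a dense open subset of $X^*$, it meets $L_h$ in a single point $x(h)$, and $x(h)\in X^\circ$. By \eqref{incl}, the closure $\cZ$ of the union of the sets $Z_{x(h)}\times\{h\}$ is contained in $\cH$. It lies over $X^*$ and has pure codimension $r$ in $\cH$. Since $\cH\to X$ is a projective bundle with tautological class $\eta$, we can write
\[
[\cZ]=\sum_{j=0}^ra_j\eta^j\ \text{ in }\CH^r(\cH),\qquad a_j\in\CH^{r-j}(X).
\]
Put $\kappa=(-1)^ra_0$ and $a=a_{k+1}$.

A smooth hyperplane section $Y$ is a fibre of $\cH\to\PP^{N*}$ disjoint from $\cZ$, and $\eta$ vanishes on it. Hence $a_0|_Y=0$, which is (1).

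A general $\PP^{k+1}$ meets $X^*$ transversally in $d$ general points $h_1,\dots,h_d$. The restriction of $[\cZ]$ to the manifold $\cY$ is the sum of the disjoint cycles $Z_i=Z_{x(h_i)}\times\{h_i\}$. Intersect this equality with $Z_1$. Since $\eta$ vanishes on $Z_1$, Lemma \ref{self} gives
\[
\deg(a_0\cdot z)=Z_1^2=(-1)^r,
\]
which is (2).

Finally, push the same equality forward to $X\times\PP^{k+1}$. In cohomology it becomes
\[
(H+\eta)\sum_ja_j\eta^j=dz\,\eta^{k+1}.
\]
Thus $a_{j-1}=-Ha_j$ for $1\le j\le k$, and $a_k=dz-Ha_{k+1}$. This proves (3).
\end{proof}

\section{The complement of a hyperplane section}

We now drop the assumption $k>0$. The symbol $A^j$ stands for one of $\CH^j$, $\HH^{2j}(-,\ZZ)$ and $\HH^{2j}(-,\QQ)$. In cohomology we allow $j\in\frac12\ZZ$, so that odd degrees are included.

Subscripts $1$ and $2$ denote pull-backs from the two factors of $X\times X$. A correspondence $C$ acts by $C(\gamma)=\mathrm{pr}_{1*}(C\cdot\gamma_2)$, and $C^t$ is its transpose.

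\subsection{Splitting the diagonal}

\begin{definition}
A \emph{family of pointed lines of codimension $e$} on $X$ consists of a smooth projective scheme $B$ of pure dimension $2n-e-1$ and subbundles $R\subset S\subset\OO_B^{N+1}$ of ranks $1$ and $2$, such that every line $\PP(S_b)$ lies in $X$.
\end{definition}

Given such a family, let $\rho\colon\PP(S)\to B$ be the projection and let $\sigma$ be the section defined by $R$. Let $f_2\colon\PP(S)\to X$ be the tautological map, and put $f_1=f_2\sigma\rho$. Define
\[
\Lambda=(f_1,f_2)_*[\PP(S)]\in\CH^e(X\times X),\qquad
z=\Lambda|_{\{x\}\times X}\in\HH^{2e}(X,\ZZ).
\]
We call $z$ the \emph{cone class}. An irreducible covering family of lines gives such a family, by resolving the singularities of its variety of pointed lines. Its cone class is the class of the cone through a general point, as in \S\ref{cone}.

Let $Y$ be a general hyperplane section. By Bertini's theorem, $B_Y=(f_2\sigma)^{-1}(Y)$ is a smooth divisor in $B$. The locus $B'$ of lines contained in $Y$ is a smooth divisor in $B_Y$, possibly empty. Over $B_Y$ the equation of $Y$ factors through $S/R$. Therefore
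\begin{equation}\label{divisor}
f_2^*Y=\sigma(B_Y)+\rho^{-1}(B')\qquad\text{as divisors on }f_1^{-1}(Y)=\rho^{-1}(B_Y).
\end{equation}

\begin{lemma}\label{diagonal}
Consider a family of pointed lines of codimension $e$. Let $\kappa\in A^{n-e}(X)$ be a class which vanishes on every smooth hyperplane section and satisfies $\deg(\kappa\cdot z)=1$. Then there is a class $\Gamma\in A^{n-1}(X\times X)$ such that
\begin{align}
\Delta_X&=\kappa_2\cdot\Lambda+H_1\cdot\Gamma,\label{dX}\\
\Delta_Y&=\Gamma|_{Y\times Y}\label{dY}
\end{align}
for every smooth hyperplane section $Y$.
\end{lemma}

\begin{proof}
The hypothesis implies $H\kappa=0$. Put $\theta=f_2^*H$ and $c_i=c_i(S^*)$, and omit $\rho^*$ from the notation. The classes $1$ and $\theta$ form a basis of $A^*(\PP(S))$ over $A^*(B)$, and $\theta^2=c_1\theta-c_2$.

Write $f_2^*\kappa=u\theta+v$, where $u=\rho_*f_2^*\kappa$. The coefficient of $\theta$ in the relation $\theta\cdot f_2^*\kappa=0$ gives $v=-c_1u$. The section $\sigma(B)$ is the zero locus of $\OO(-1)\to S/R$, so its class is $\theta-c_1+f_1^*H$. Hence
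\[
u\cdot[\sigma(B)]=f_2^*\kappa+u\cdot f_1^*H .
\]
Moreover
\begin{equation}\label{one}
(f_2\sigma)_*u=f_{1*}f_2^*\kappa=\deg(\kappa\cdot z)=1\quad\text{in }A^0(X).
\end{equation}
Pushing forward by $(f_1,f_2)$ gives \eqref{dX}, with $\Gamma=(f_1,f_2)_*u$.

Let $Y$ be general. By \eqref{divisor}, the class $\Gamma|_{Y\times Y}$ is the sum of the push-forwards of $u$ from $\sigma(B_Y)$ and from $\rho^{-1}(B')$. The first is $\Delta_Y$, by \eqref{one}. The second is zero: over $B'$ the map $f_2$ factors through $Y$, so that $u|_{B'}=\rho_*f_2^*(\kappa|_Y)=0$. This proves \eqref{dY} for general $Y$.

In cohomology, \eqref{dY} follows for all smooth $Y$ by topological local triviality. For Chow groups, the parameters at which \eqref{dY} holds form a countable union of closed subsets \cite[Lemma 3.2]{V}. This union contains a dense open set, so it is everything.
\end{proof}

\begin{proposition}\label{split}
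In the situation of Lemma \ref{diagonal}, let $i\colon Y\to X$ be a smooth hyperplane section and let $U=X\setminus Y$.
\begin{enumerate}
\item The map $i_*$ is injective, $i^*$ is surjective, and $A^*(U)=A^*(X)/(H)$.
\item For every $j$ there is a split exact sequence
\[
0\to A^{j-(n-e)}(U)\xrightarrow{\ \kappa\ }A^j(X)\xrightarrow{\ H\ }A^{j+1}(X)\to A^{j+1}(U)\to0 .
\]
\item We have $A^j(U)=0$ for $j>e$. In cohomology, $A^e(U)$ is free of rank one, generated by $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi=\kappa_2\cdot\Lambda$. Regard $H$ and $\kappa$ as operators of multiplication. Then $\pi=\Lambda\circ\kappa$ and $\pi^t=\kappa\circ\Lambda^t$. Lemma \ref{diagonal} gives the identities of correspondences
\begin{equation}\label{operators}
1=\pi+H\circ\Gamma,\qquad 1=\pi^t+\Gamma^t\circ H,\qquad i^*\circ\Gamma\circ i_*=1 .
\end{equation}
The last one shows that $i_*$ is injective and $i^*$ is surjective. The localization sequence then gives $A^*(U)=A^*(X)/\operatorname{im}i_*$.

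Since $\kappa|_Y=0$ we have $\pi\circ i_*=0$. We also have $H=i_*\circ i^*$. By the first identity, $\pi$ is a projector and
\[
\ker\pi=\operatorname{im}H=\operatorname{im}i_* .
\]
This proves (1).

By the second identity, $\pi^t$ is a projector with image $\ker H=\kappa\cdot A^*(X)$. If $\kappa\gamma=0$ then $\pi(\gamma)=0$, so $\gamma\in\operatorname{im}H$. Thus multiplication by $\kappa$ maps $A^*(U)$ isomorphically onto $\ker H$. This proves (2), the splittings being given by $\pi$ and $\pi^t$.

In particular $\kappa$ embeds $A^j(U)$ in $A^{j+n-e}(X)$. Together with $\deg(\kappa\cdot z)=1$, this gives (3).
\end{proof}

\subsection{The projective bundle formula}\label{bundle}

\begin{proof}[Proof of Theorem \ref{main} (1)--(3)]
By Proposition \ref{kappa}, we may apply Proposition \ref{split} to the family $F$ of \S\ref{cone}. Here $e=p$ and $n-e=r$, and $A^*$ is either the Chow ring or integral cohomology.

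(1) The first assertion is Proposition \ref{split} (1). If $j<r+1$, the split sequence gives $A^j(X)\cong A^j(U)\oplus A^{j-1}(X)$. Iterating,
\[
A^j(X)\cong\bigoplus_{i\ge0}A^{j-i}(U),
\]
and the terms with $i>r$ vanish because their degree is negative.

If $j\ge r+1$, then $A^{j+1}(U)=0$, so $A^j(X)\cong A^{j-r}(U)\oplus A^{j+1}(X)$. Iterating,
\[
A^j(X)\cong\bigoplus_{i\le r}A^{j-i}(U),
\]
and the terms with $i<0$ vanish because their degree exceeds $p$.

(2) Since $i^*$ is surjective and $i_*$ is injective,
\[
\HH^*_c(U,\ZZ)=\ker i^*=\ker H .
\]
In particular $\kappa\in\HH^{2r}_c(U,\ZZ)$. By Proposition \ref{split} (2), multiplication by $\kappa$ is an isomorphism
\[
\HH^j(U,\ZZ)\to\HH^{j+2r}_c(U,\ZZ)=\HH_{2p-j}(U,\ZZ).
\]
It is the cap product with the class in $\HH_{2p}(U,\ZZ)$ that is Poincar\'e dual to $\kappa$.

(3) Let $M=(X,\pi)$. Its Chow groups and cohomology are $A^*(X)/(H)=A^*(U)$. By \eqref{operators}, the correspondences $i_*$ and $i^*\circ\Gamma$ are inverse isomorphisms between $\mot(Y)(-1)$ and $(X,1-\pi)$. This is the first decomposition. Since $\pi$ does not depend on $Y$, neither do $M$ and $\mot(Y)$.

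Transposing gives $\mot(X)\cong\mot(Y)\oplus(X,\pi^t)$. From \eqref{operators} and $H\kappa=0$ we get $\kappa\circ\pi=\kappa=\pi^t\circ\kappa$. Moreover
\[
\Lambda\circ\kappa=\pi,\qquad
\kappa\circ\Lambda\circ\pi^t=\kappa\circ\pi\circ\Lambda^t=\pi^t .
\]
So $\kappa$ is an isomorphism $M(-r)\to(X,\pi^t)$. This gives the second decomposition, and also $M^\vee=(X,\pi^t)(n)\cong M(p)$.
\end{proof}

It follows that, whenever $k>0$:
\begin{itemize}
\item the Poincar\'e polynomial of $X$ is the product of $1+t^2+\dots+t^{2r}$ and a palindromic polynomial of degree $2p$ with nonnegative coefficients;
\item every cycle of dimension less than $r$ on $X$ is rationally equivalent to a hyperplane section of a cycle;
\item the restriction $\CH^j(X)\to\CH^j(Y)$ is surjective for all $j$ and bijective for $j<r$.
\end{itemize}

\subsection{The characterization of dual defect}\label{converse}

Let $X_j$ be a general linear section of $X$ of codimension $j$, with $X_{j+1}\subset X_j$, and put $U_j=X_j\setminus X_{j+1}$. Let $J$ be the first jet bundle of $\OO_X(1)$. The defect $k$ is the least $j$ for which $\deg(c_{n-j}(J)H^j)\neq0$; see \cite[\S1.6]{BS}. These degrees are given by the classical class formula
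\begin{equation}\label{class}
\deg(c_{n-j}(J)H^j)=(-1)^{n-j}\bigl(\chi(U_j)-\chi(U_{j+1})\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $k>0$, take the family $F$ of \S\ref{cone}. Its cone has dimension $r>n/2$. The class $z$ is not divisible by $H$, because $H\kappa=0$ and $\deg(\kappa\cdot z)=1$.

For the converse we use rational cohomology. Suppose that $X$ carries a family of pointed lines of codimension $e<n/2$ whose cone class $z$ is not divisible by $H$. Then $e\ge1$, since otherwise $X$ would be a smooth cone, hence linear.

We claim that $X_j$ carries a family of codimension $e$ with the same indivisibility property, for $0\le j\le n-2e$. It suffices to pass from a manifold of dimension $m>2e$ to its general hyperplane section $Y$. The scheme $B'$ is a family of pointed lines of codimension $e$ on $Y$. By \eqref{divisor}, its class $\Lambda'$ differs from $\Lambda|_{Y\times Y}$ by a class supported on $\Delta_Y$. That class has dimension $2m-2-e>m-1$, so it vanishes. The cone class of $B'$ is therefore $z|_Y$. By the Lefschetz hyperplane theorem, restriction to $Y$ is injective in degree $2e$ and surjective in degree $2e-2$. Hence $z|_Y$ is not divisible by $H$, and the claim follows.

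Fix $j\le n-2e$. By Poincar\'e duality on $X_j$, there is a cohomology class $\kappa$ with $H\kappa=0$ which has intersection number one with the cone class. Its degree $2\dim X_j-2e$ is at least $\dim X_j$. In such degrees the Gysin map of a smooth hyperplane section is injective. Thus $\kappa$ vanishes on every smooth hyperplane section of $X_j$, and Proposition \ref{split} applies. We obtain
\[
\HH^l(U_j)=
\begin{cases}
\HH^l(X)/H\cdot\HH^{l-2}(X)&l<2e,\\
\QQ&l=2e,\\
0&l>2e,
\end{cases}
\]
where the first line uses the Lefschetz theorem once more.

So $\chi(U_j)$ is the same for all $0\le j\le n-2e$, and \eqref{class} gives $k\ge n-2e>0$. By Theorem \ref{main} (2), the top nonzero cohomology group of $U_0$ lies in degree $n-k$. Therefore $n-k=2e$, that is, $k=2\dim Z-n$.
\end{proof}

\section{Final remarks and a conjecture}

\subsection{The degree of the dual variety}

\begin{proof}[Proof of Theorem \ref{main} (4)]
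We use integral cohomology. By Proposition \ref{split}, the map $H\colon\HH^l(X)\to\HH^{l+2}(X)$ is injective for $l<2r$ and surjective for $l>2p-2$. Hence $H^j\colon\HH^{n-j}(X)\to\HH^{n+j}(X)$ is bijective for $j\le k+1$.

For $j=k+2$ the map factors as
\[
\HH^{2p-2}(X)\xrightarrow{\ H\ }\HH^{2p}(X)\xrightarrow{\ H^k\ }\HH^{2r}(X)\xrightarrow{\ H\ }\HH^{2r+2}(X).
\]
The middle map is bijective, and the last is surjective with kernel $\ZZ\kappa$. By Proposition \ref{kappa} (3), the cokernel of the composite is the quotient of $\HH^{2p}(X)$ by $H\cdot\HH^{2p-2}(X)$ and $dz$. By Proposition \ref{split} (3), this quotient is $\ZZ z/d\ZZ z$.
\end{proof}

Since $X$ is not linear, $d\ge2$. Thus the hard Lefschetz theorem over $\ZZ$ first fails at the power $k+2$. For a manifold with positive defect, the ring $\HH^*(X,\ZZ)$ and the class $H$ determine both the dimension and the degree of $X^*$.

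\subsection{Examples}

\begin{itemize}
\item Let $X$ be a bundle of linear spaces $\PP^r$ over a manifold $T$ of dimension $p<r$. By \cite{DR}, this covers all nonlinear toric manifolds with $k>0$. Then $A^*(X)/(H)=A^*(T)$, and Theorem \ref{main} (1) is the usual projective bundle formula.

\item The simplest defect polytope other than a simplex is the triangular prism, with $X=\PP^1\times\PP^2$. Let $x$ and $y$ be the hyperplane classes of the two factors. Then
\[
z=x,\qquad\kappa=-H(3x-H)=y^2-xy .
\]
The cokernel of $H^3$ has order $3=\deg X^*$.

\item For $X=G(2,5)$ we have $k=p=2$. In terms of Schubert classes,
\[
z=\sigma_2,\qquad\kappa=H^2(5\sigma_2-3H^2)=\sigma_{3,1}-\sigma_{2,2}.
\]
Here $U$ has the cohomology of the sphere $S^4$, and the cokernel of $H^4\colon\HH^2\to\HH^{10}$ has order $5=\deg X^*$.

\item For the spinor tenfold we have $k=4$ and $p=3$. Here $U$ has the cohomology of $S^6$, and the cokernel of $H^6\colon\HH^4\to\HH^{16}$ has order $12=\deg X^*$.
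\end{itemize}

In the last two examples $M$ is not the motive of any projective manifold, since $p>0$ and $\HH^2(M)=0$. So the base in Theorem \ref{main} cannot in general be replaced by a projective manifold.

\subsection{Picard number one}\label{open}

The known nonlinear defective manifolds of Picard number one are, up to isomorphic projection, linear sections of $G(2,2m+1)$ and of the spinor tenfold; see \cite{BJ,IR}. For $G(2,2m+1)$, setting $\sigma_1=0$ in the standard presentation of the cohomology ring gives
\[
\HH^*(U,\ZZ)=\ZZ[\sigma_{1,1}]/(\sigma_{1,1}^m).
\]
This is the cohomology ring of a quaternionic projective space. Theorem \ref{main} (2) therefore suggests the following topological form of the classification problem, which we have not proved.

\begin{con}
If $k>0$ and $b_2(X)=1$, then $U$ has the integral cohomology ring of a quaternionic projective space or of $S^6$.
\end{con}

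\end{document}
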